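\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Higher stacks and sheaves of spectra]
{Higher stacks and sheaves of spectra as set-valued functors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that sending a stack to its functor of isomorphism classes
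embeds the homotopy category of accessible higher stacks fully
faithfully into the category of set-valued functors on schemes. The
stacks need not be algebraic or truncated, and it is enough to
evaluate the functors on open subschemes of affine schemes. We also
prove a Brown representability theorem for schemes. A cohomology
theory that satisfies exactness, excision and Milnor's axioms, and is
accessible on affine schemes, is represented on quasi-compact
quasi-separated schemes by a sheaf of spectra. No homotopy invariance
is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Stacks have a homotopy theory. It was set up by A. Joyal and
M. Tierney \cite{JT} in terms of internal groupoids and categories, by
S. Hollander \cite{Ho} in terms of categories fibred in groupoids, and
by A. E. Stanculescu \cite{St} in terms of the fibred categories of
J. Giraud \cite{Gi}. Its stable counterpart, the theory of sheaves of
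spectra, goes back to K. S. Brown \cite{Br}. These theories were
designed to retain what a set-valued functor appears to forget. A
moduli functor records no automorphisms, and the cohomology groups of
schemes come with no cochains or homotopies.

In this paper we show that, on the site of schemes, the set-valued
functors are enough. The one condition we impose on a stack is
accessibility: as a functor of rings, it should commute with
$\kappa$-filtered colimits for some cardinal $\kappa$. This is a
condition of size. It holds for Artin $n$-stacks, for
Eilenberg--Mac Lane stacks with accessible coefficients, for algebraic
$K$-theory and for every small colimit of schemes.

The first result concerns stacks of $\infty$-groupoids. Every natural
transformation between the functors of isomorphism classes of two
accessible stacks comes from a map of stacks, which is unique up to
homotopy (see Theorem~\ref{first}). The functors need only be given on
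separated schemes, or even on open subschemes of affine schemes. The
closest earlier work is that of M. Lieblich and B. Osserman \cite{LO}.
They asked whether a quasi-algebraic $1$-stack is determined by its
functor of isomorphism classes, and proved this for several classes of
stacks, among them classifying stacks of finite groups and many
classical moduli stacks. Their stacks have representable diagonal and
satisfy a condition of deformation theory. Theorem~\ref{first} needs
neither hypothesis, applies at every categorical level, and recovers
the maps as well as the objects. It says nothing about quasi-algebraic
stacks that are not accessible. In the infinitesimal setting,
set-valued and simplicial deformation functors were compared by
J. P. Pridham \cite{Pr}.

The second result is an existence theorem. E. H. Brown's
representability theorem \cite{EB} applies to a cohomology theory that
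is already defined on a whole homotopy category, such as that of
simplicial presheaves. We start instead from abelian groups attached
to schemes and their open subschemes, subject to the usual axioms other
than homotopy invariance (see Definition~\ref{theory}). From these we
construct a sheaf of spectra, together with a map of cohomology
theories that is an isomorphism on quasi-compact quasi-separated
schemes (see Theorem~\ref{second}). The sheaf is unique up to
equivalence.

Both results come from one construction. To a diagram of rings we
attach a simplicial complex, we replace each vertex by a large set of
copies, and we form a scheme in which the simplices become idempotents.
Discarding the simplices that are not in general position gives a
cofiltered system of schemes. An accessible invariant cannot
distinguish this system from the homotopy colimit of the diagram (see
Propositions~\ref{resolution} and~\ref{extension}). The spaces behind
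the construction are products of one-point compactifications of sets of
increasing cardinalities, with a corner removed. Their sheaf cohomology
was studied by R. Wiegand \cite{Wi}, K. Aoki \cite{Ao} and M. Schachner
\cite{Sc}. The device of fixing a generic value of the largest
coordinate is the one used in \cite{Ao}. Our notion of general position
is modelled on the decompositions of cubes of C. Kuratowski \cite{Ku}.

Some consequences are collected in Section 5. Nontrivial automorphisms,
of any order, always prevent a moduli functor from being a Zariski
sheaf (see Corollary~\ref{fine}). All characteristic classes and all
cohomology operations come from the cohomology of the classifying stack
(see Corollary~\ref{operations}). Equivalences of stacks of categories
are detected on isomorphism classes of objects and arrows (see
Corollary~\ref{categories}).

Appendix 1 shows that Theorem~\ref{first} fails without accessibility,
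and also if one uses only quasi-compact quasi-separated schemes.
Appendix 2 extends it to derived and spectral stacks.

\section{Accessible stacks}

This section fixes our conventions and lists the facts about
$\infty$-categories that will be needed.

We use the axiom of choice. We fix a commutative ring $k$; `ring' means
commutative $k$-algebra and `scheme' means $k$-scheme. The letters
$\kappa$ and $\lambda$ stand for uncountable regular cardinals. We write
$\cR$ for the category of rings, $\cR_{\lambda}$ for a small category of
representatives of the $\lambda$-presentable rings, increasing with
$\lambda$, and $\cS$ for the $\infty$-category of spaces.

\subsection{Presheaves and stacks}
A \emph{presheaf} is a functor $\cR\to\cS$. It is
$\kappa$-\emph{accessible} if it preserves $\kappa$-filtered colimits
or, equivalently, if it is left Kan extended from $\cR_{\kappa}$. It is
\emph{accessible} if this holds for some $\kappa$. The accessible
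presheaves are the small colimits of affine schemes. A \emph{stack} is
a presheaf that satisfies descent for Zariski covers. Thus \'etale and
fppf stacks, hypercomplete or not, are stacks in this sense.

We put $[X,Y]=\pi_{0}\Map(X,Y)$ and identify a scheme with its functor
of points. If $Y$ is a stack, then $V\mapsto\Map(V,Y)$ is the extension
of $Y$ to all schemes, and it satisfies descent for open covers. The
functor $V\mapsto[V,Y]$ is the \emph{moduli functor} of $Y$. For stacks
of groupoids, $[X,Y]$ is the set of isomorphism classes of cartesian
functors, which is the set of maps in the homotopy category of the
generalized model category of \cite[Theorem 46]{St}.

\begin{lem}\label{accessible}
The Zariski, \'etale and fppf stacks associated to a
$\kappa$-accessible presheaf are $\kappa$-accessible.
\end{lem}

\begin{proof}
Let $X$ be $\kappa$-accessible. Sheafify its restriction to
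$\cR_{\kappa}$, and let $X'$ be the $\kappa$-accessible extension of the
result. The topology is generated by finite families of finitely
presented maps. Such a cover of a $\kappa$-filtered colimit of rings is
defined at some stage, and descent along it is expressed by a countable
limit. Hence $X'$ is a sheaf. For any sheaf $Y$, the spaces
$\Map(X',Y)$ and $\Map(X,Y)$ can be computed on $\cR_{\kappa}$, where
they agree.
\end{proof}

In particular, schemes, algebraic spaces and Artin $n$-stacks are
accessible, since they are obtained from affine schemes by iterated
small colimits of sheaves.

\subsection{Diagrams}\label{diagrams}
A \emph{diagram} is a small simplicial set $C$ with a map $r$ to the
nerve $N\cR$. Its \emph{realization} $|C|$ is the colimit of the
presheaves $\Spec r(c)$, so that
\[
\Map(|C|,Y)=\lim_{C}Y\circ r.
\]
A map of diagrams is a \emph{weak equivalence} if its realization is an
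equivalence. We use the following facts from
\cite[Sections 2.1, 2.2 and 5.1.1]{HTT}.

(1) The diagrams over $N\cR_{\lambda}$ form a model category with these
weak equivalences. The cofibrations are the monomorphisms and the
fibrant objects are the left fibrations. Realization identifies its
homotopy theory with that of $\lambda$-accessible presheaves.

(2) The left anodyne maps are the retracts of countable composites of
pushouts of coproducts of the horns
$\Lambda^{n}_{i}\subset\Delta^{n}$, $0\leq i<n$. They include
$C\times\{0\}\subset C\times\Delta^{1}$. Every diagram over
$N\cR_{\lambda}$ has a functorial left anodyne map to a left fibration.
A weak equivalence of left fibrations is a homotopy equivalence over
the base.

For a $\lambda$-accessible presheaf $X$ we write $C^{\lambda}_{X}$ for
the corresponding left fibration over $N\cR_{\lambda}$.

\subsection{Filtered colimits}\label{filtered}
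For spaces and for abelian groups, $\kappa$-filtered colimits commute
with $\kappa$-small limits. In particular they commute with $\lim$ and
$\lim^{1}$ of towers. Products distribute over filtered colimits: if
the posets $J_{i}$ are filtered, then
\[
\colim_{(j_{i})\in\prod_{i}J_{i}}\ \prod_{i}A_{i,j_{i}}
\simeq\prod_{i}\colim_{j\in J_{i}}A_{i,j}.
\]

\section{Cohomology theories}

From now on, $\cT$ is a full subcategory of the category of schemes
that contains the affine schemes and is closed under passage to open
subschemes. Examples are all schemes, the separated schemes, and the
open subschemes of affine schemes. A \emph{pair} $(V,U)$ is an object
$V$ of $\cT$ with an open subscheme $U$.

\begin{defn}\label{theory}
A \emph{cohomology theory} $h$ on $\cT$ consists of contravariant
functors $h^{n}$, $n\in\mathbb{Z}$, from pairs to abelian groups, and
natural maps $\delta\colon h^{n}(U)\to h^{n+1}(V,U)$. Here
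$h^{n}(V)=h^{n}(V,\emptyset)$. The following axioms are required.

H1: The long sequence of every pair is exact.

H2: If $V=U\cup U'$ is an open cover, then
$h^{n}(V,U)\to h^{n}(U',U\cap U')$ is bijective.

H3: If $V$ is the disjoint union of open subschemes $V_{i}$, then
$h^{n}(V)\to\prod_{i}h^{n}(V_{i})$ is bijective.

H4: If $V$ is the union of open subschemes
$V_{0}\subset V_{1}\subset\cdots$, then restriction fits into a natural
exact sequence
\[
0\to{\lim}^{1}h^{n-1}(V_{m})\to h^{n}(V)\to\lim h^{n}(V_{m})\to0.
\]

H5: For some $\kappa$, the functors $R\mapsto h^{n}(\Spec R)$ preserve
$\kappa$-filtered colimits. We then call $h$ $\kappa$-\emph{accessible}.

A \emph{map} of cohomology theories is a family of natural
homomorphisms commuting with $\delta$.
\end{defn}

Axioms H3 and H4 are the additivity axiom and the exact sequence of
\cite{Mi}. As usual, H1 and H2 give natural Mayer--Vietoris sequences.

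An \emph{accessible sheaf of spectra} $E$ is a sequence of pointed
accessible stacks $E_{n}$ with equivalences
$E_{n}\simeq\Omega E_{n+1}$. It defines a cohomology theory $E^{*}$, in
which $E^{n}(V,U)$ is $\pi_{0}$ of the fibre of
$\Map(V,E_{n})\to\Map(U,E_{n})$.

\subsection{Systems of schemes}
We fix $\kappa$. To treat our two problems together, we let $H$ denote
one of the following functors on $\cT$:

$(a)$ $H(V)=\Map(V,Y)$, where $Y$ is a $\kappa$-accessible stack;

$(b)$ $H(V)=h^{*}(V)$, where $h$ is a $\kappa$-accessible cohomology
theory.

\noindent
We write $H(R)$ for $H(\Spec R)$. In case $(a)$, `isomorphism' means
equivalence of spaces.

A \emph{system} is an inverse system $V=(V_{i})$ in $\cT$ indexed by a
$\kappa$-filtered poset. We put $H(V)=\colim_{i}H(V_{i})$. Maps of
systems may involve reindexing, and a scheme is regarded as a constant
system. A map is an $H$-\emph{equivalence} if $H$ takes it to an
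isomorphism. Open subsystems, their intersections and open covers are
defined termwise.

By Section~\ref{filtered}, in case $(a)$ the functor $H$ satisfies
descent for countable open covers of systems. In case $(b)$ it has
Mayer--Vietoris sequences and the sequences of H4 for systems.

\begin{lem}\label{comparison}
Let $f\colon V\to V'$ be a map of systems. Let $(O_{j})$ and $(O'_{j})$
be open covers of $V$ and $V'$ with the same countable index set, and
suppose that $f$ maps $O_{j}$ into $O'_{j}$. If all the maps
\[
O_{j_{0}}\cap\dots\cap O_{j_{n}}\to O'_{j_{0}}\cap\dots\cap O'_{j_{n}}
\]
are $H$-equivalences, then so is $f$.
\end{lem}

\begin{proof}
Case $(a)$ follows from descent. In case $(b)$, finite covers are
treated by induction using Mayer--Vietoris sequences, and countable
covers by the sequence of H4.
\end{proof}

\section{The system of schemes associated to a diagram}

We keep $\kappa$ and $H$ as above.

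\subsection{Labelled complexes}\label{labelled}
We regard a simplicial complex as the poset of its simplices, which are
nonempty finite sets of vertices. Let $\Lambda$ be a set. A
\emph{labelled complex} is a simplicial complex $L$ together with a
functor $\tau\mapsto R_{\tau}$ from $L$ to $\cR$ and a map $\ell$ from
the vertices of $L$ to $\Lambda$ that is injective on each simplex. We
put $R_{\emptyset}=k$.

For a finite set $F\subset\Lambda$, let
\[
A(F)=\prod_{\tau\in L\cup\{\emptyset\},\ \ell(\tau)\subset F}R_{\tau}.
\]
Write $\tau|F$ for the set of vertices of $\tau$ with label in $F$. For
$F\subset F'$, define $A(F)\to A(F')$ by sending $x$ to the family
whose $\tau$-coordinate is the image of $x_{\tau|F}$ in $R_{\tau}$.
These maps are compatible with composition. For arbitrary
$F\subset\Lambda$, let $A(F)$ be the colimit over the finite subsets
of $F$.

Let $\sigma\in L$ and $F\supset\ell(\sigma)$. The condition
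$\sigma\subset\tau$ is equivalent to $\sigma\subset\tau|F$. Therefore
the factors with $\tau\supset\sigma$ define a direct factor
$A_{\sigma}(F)$ of $A(F)$, compatibly in $F$. We put
\[
M_{\sigma}=\Spec A_{\sigma}(\Lambda),\qquad
T(L)=\bigcup_{\sigma\in L}M_{\sigma}\subset\Spec A(\Lambda).
\]
The scheme $T(L)$ is open in an affine scheme, so it belongs to $\cT$.
The following properties are read off from the definition.

(1) $M_{\sigma}\cap M_{\tau}$ is $M_{\sigma\cup\tau}$ if
$\sigma\cup\tau\in L$, and is empty otherwise. Hence, for every stack
$Y$,
\[
\Map(T(L),Y)\simeq\lim_{\sigma\in L}\Map(M_{\sigma},Y).
\]

(2) $A_{\sigma}(\ell(\sigma))=R_{\sigma}$. This gives a map
$M_{\sigma}\to\Spec R_{\sigma}$ that is natural in $\sigma$. For each
$\sigma$, the $\sigma$-coordinate gives a section of this map.

(3) Let $g\colon L\to L'$ be a simplicial map that preserves the labels
and the functors $R$. Pulling back families along $g$ defines a map
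$T(L)\to T(L')$. It takes $M_{\sigma}$ to $M_{g\sigma}$, compatibly with
the maps and the sections of (2).

(4) $A_{\sigma}(\Lambda)$ is the $\kappa$-filtered colimit of the
$A_{\sigma}(F)$ with $|F|<\kappa$.

\subsection{The complex of a diagram}\label{complex}
Let $C$ be a diagram. Let $Q(C)$ be the set of pairs $q=(S,u)$, where
$S$ is a nonempty finite set of integers and $u\colon\Delta^{S}\to C$ is
a simplex. We write $q'\leq q$ if $q'$ is the restriction of $q$ to a
subset of $S$. This is the poset of simplices of the unravelling of $C$
in the sense of G. Segal \cite{Se}. Taking first vertices defines a
natural map $N(Q(C)^{op})\to C$. Thus, if $R_{q}$ is the ring at the
vertex $u(\min S)$, we have maps $R_{q}\to R_{q'}$ for $q'\leq q$.

We define a simplicial complex $K(C)$. Its vertices are the pairs
$(q,m)\in Q(C)\times\mathbb{N}$. A nonempty finite set $\tau$ of
vertices is a simplex if the elements $q$ that occur in it form a
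chain. We put $R_{\tau}=R_{q}$, where $q$ is the least element of this
chain. The functor $\tau\mapsto R_{\tau}$ is the composite
\[
NK(C)\to N(Q(C)^{op})\to C\to N\cR.
\]

The \emph{colour} of the vertex $((S,u),m)$ is $(S,m)$. There are
countably many colours, and the vertices of a simplex have distinct
colours. Let $c$ be a nonempty finite set of colours whose first
components form a chain with largest element $S$. The set $K(C)_{c}$ of
simplices with set of colours $c$ is given by
\begin{equation}\label{cells}
K(C)_{c}\cong\Hom(\Delta^{S},C).
\end{equation}

A subcomplex is \emph{full} if it contains every simplex all of whose
vertices it contains. A downward closed subset $Q'\subset Q(C)$ spans a
full subcomplex $K(Q')$. In particular, $K(C')$ is full in $K(C)$ for
every $C'\subset C$.

\subsection{Large subcomplexes}
Enumerate the colours as $\gamma_{0},\gamma_{1},\dots$ and put
\[
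\lambda_{0}=\kappa,\qquad\lambda_{i+1}=(2^{\lambda_{i}})^{+}.
\]
Let $\Lambda$ be the disjoint union of sets $\Lambda_{i}$ of
cardinality $\lambda_{i}$. For a vertex $v$ of colour $\gamma_{i}$ put
$\Lambda_{v}=\Lambda_{i}$, and for a simplex $\tau$ put
$\Lambda_{\tau}=\prod_{v\in\tau}\Lambda_{v}$.

Let $B$ be a subcomplex of $K(C)$. We define a labelled complex
$\widetilde{B}$. Its vertices are the pairs $(v,\alpha)$ with $v$ a
vertex of $B$ and $\alpha\in\Lambda_{v}$, and the label of $(v,\alpha)$
is $\alpha$. Its simplices are the sets of vertices that project
bijectively to a simplex $\tau$ of $B$, and such a simplex carries the
ring $R_{\tau}$. So the simplices over $\tau$ form the set
$\Lambda_{\tau}$.

A subset of $\Lambda_{\tau}$ is \emph{thin in the direction}
$v\in\tau$ if, whenever the coordinates other than $v$ are fixed, it
contains fewer than $\kappa$ points. A subset is \emph{large} if its
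complement is a union $\bigcup_{v\in\tau}Z_{v}$ with $Z_{v}$ thin in
the direction $v$. Large sets are closed under supersets, under
intersections of fewer than $\kappa$ sets, and under inverse image along
the projections $\Lambda_{\tau'}\to\Lambda_{\tau}$ for
$\tau\subset\tau'$.

\begin{defn}
A subcomplex $L\subset\widetilde{B}$ is \emph{large} if
$L\cap\Lambda_{\tau}$ is large for every $\tau\in B$. We denote by
$T_{B}$ the system of the schemes $T(L)$, where $L$ runs through the
large subcomplexes of $\widetilde{B}$. We put $T_{C}=T_{K(C)}$.
\end{defn}

Suppose given a large subset $D_{\tau}\subset\Lambda_{\tau}$ for each
$\tau\in B$. The simplices all of whose faces belong to these sets form
a large subcomplex. Hence every family of large sets is refined by a
large subcomplex.

A map of diagrams $C\to C'$ induces a map $K(C)\to K(C')$ that
preserves colours and rings. The inverse image of a large subcomplex is
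large. So $T_{C}$ is functorial in $C$. For every stack $X$, properties
(1) and (2) of Section~\ref{labelled} give natural maps
\begin{equation}\label{augmentation}
\Map(|C|,X)\to\lim_{\sigma\in L}X(R_{\sigma})\to\Map(T(L),X).
\end{equation}
In this way a map $|C|\to X$ determines a map $T_{C}\to X$.

\subsection{Local computations}
For a space or a graded abelian group $P$, put
\[
P^{[\tau]}=\colim_{D\subset\Lambda_{\tau}\text{ large}}P^{D}.
\]
Let $\Sigma$ be a set of simplices of $B$ that all have the same set of
colours. Write $L_{\Sigma}$ for the set of simplices of $L$ lying over
$\Sigma$. The $M_{\sigma}$ with $\sigma\in L_{\Sigma}$ are pairwise
disjoint. Their unions form an open subsystem $O_{\Sigma}$ of $T_{B}$.

\begin{lem}\label{germs}
The natural maps
\[
\prod_{\tau\in\Sigma}H(R_{\tau})^{[\tau]}\longleftarrow
\colim_{L}\prod_{\sigma\in L_{\Sigma}}H(R_{\sigma})
\longrightarrow H(O_{\Sigma})
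\]
are isomorphisms.
\end{lem}

\begin{proof}
The first map is an isomorphism by distributivity
(Section~\ref{filtered}), because every family of large sets is refined
by a large subcomplex.

We have $H(O_{\Sigma})=\colim_{L}\prod_{\sigma\in
L_{\Sigma}}H(M_{\sigma})$. The sections $\Spec R_{\sigma}\to M_{\sigma}$
give a retraction of the second map. We prove that this map is
surjective in case $(b)$.

Let $(y_{\sigma})$ be an element of the product at stage $L$. By
accessibility, $y_{\sigma}$ comes from $H(A_{\sigma}(F_{\sigma}))$ for
some $F_{\sigma}$ of cardinality less than $\kappa$. Let $L'$ consist of
those $\rho\in L$ with the following property: if $\rho$ has a face
$\sigma\in L_{\Sigma}$, then no vertex of $\rho\setminus\sigma$ has its
label in $F_{\sigma}$. This is a subcomplex. A simplex $\tau'$ of $B$ has
at most one face $\tau$ in $\Sigma$, and for each
$v\in\tau'\setminus\tau$ we have removed from $\Lambda_{\tau'}$ a set
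that is thin in the direction $v$. So $L'$ is large. For the complex
$L'$ we have $A_{\sigma}(F_{\sigma})=R_{\sigma}$. Hence the restriction
of each $y_{\sigma}$ to stage $L'$ comes from $H(R_{\sigma})$.

In case $(a)$, the same argument shows that the second map is
surjective on free homotopy classes of maps from any finite complex. It
is therefore bijective on $\pi_{0}$. A sphere in its target is freely
homotopic to the image of a sphere in its source. So a sphere that
becomes null under the retraction is null. The retraction is thus
injective on homotopy groups, and both maps are equivalences.
\end{proof}

In case $(a)$, a limit over $L$ can be computed as the limit, over the
countable poset of sets of colours $c$, of the products over the
simplices with colours $c$. Indeed, a simplex has exactly one face for
each nonempty subset of its colours. Countable limits commute with the
colimit over $L$, so Lemma~\ref{germs} gives natural equivalences
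\begin{equation}\label{formula}
H(T_{B})\simeq\colim_{L}\lim_{\sigma\in L}Y(R_{\sigma})
\simeq\lim_{c}\prod_{\tau\in B_{c}}Y(R_{\tau})^{[\tau]}.
\end{equation}

For a full subcomplex $B'\subset B$, let $U_{B'}$ be the open subsystem
of $T_{B}$ formed by the union of the $M_{(v,\alpha)}$ with $v\in B'$.

\begin{lem}\label{taut}
{\rm(1)} The map $T_{B'}\to U_{B'}$ is an $H$-equivalence.

{\rm(2)} If $Q'$ and $Q''$ are downward closed and $B$ contains $K(Q')$
and $K(Q'')$, then
$U_{K(Q')}\cap U_{K(Q'')}=U_{K(Q'\cap Q'')}$.
\end{lem}

\begin{proof}
(1) Cover both systems by the unions of the $M_{(v,\alpha)}$ with
$v\in B'$ of a given colour. Since $B'$ is full, the finite
intersections are the systems $O_{\Sigma}$ with $\Sigma=B'_{c}$, formed
in $T_{B'}$ and in $T_{B}$ respectively. Apply Lemmas~\ref{germs}
and~\ref{comparison}.

(2) Let $v\in K(Q')$ and $w\in K(Q'')$ be vertices. If
$M_{(v,\alpha)}$ meets $M_{(w,\beta)}$, then the elements of $Q(C)$
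underlying $v$ and $w$ are comparable. The smaller one belongs to
$Q'\cap Q''$.
\end{proof}

\subsection{The system of a simplex}
If the rings $R_{\tau}$, $\tau\in B$, receive compatible maps from a
ring $R$, then we have a map $T_{B}\to\Spec R$. The next lemma is where
the growth of the cardinals $\lambda_{i}$ is used.

\begin{lem}\label{cone}
Let $q\in Q(C)$ and let $B=K(Q(C)_{\leq q})$. Then
$T_{B}\to\Spec R_{q}$ is an $H$-equivalence.
\end{lem}

\begin{proof}
The complex $B$ is countable, and each vertex $(q,m)$ is joined to every
other vertex. So $B$ is the union of finite full subcomplexes
\[
B_{0}\subset B_{0}*w_{0}\subset B_{1}\subset B_{1}*w_{1}\subset\cdots,
\]
where $(q,0)\in B_{0}$ and each cone vertex $w_{j}$ has the form
$(q,m)$, with a colour that comes after all the colours of $B_{j}$. By
Lemma~\ref{taut}(1), $H(T_{B})$ is the limit of the tower
$H(T_{B_{j}})$ in case $(a)$. In case $(b)$ it is related to this tower
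by the sequence of H4.

Fix $j$ and write $w=w_{j}$ and $\lambda=|\Lambda_{w}|$. Note that
$R_{\tau\cup\{w\}}=R_{\tau}$ for $\tau\in B_{j}$, and that
$\widetilde{B}_{j}$ has fewer than $\lambda$ subcomplexes. We
abbreviate the vertex $(w,\alpha)$ to $\alpha$.

\emph{Step 1.} Let $L^{+}$ be a large subcomplex over $B_{j}*w$. We
claim that, for all but fewer than $\lambda$ elements
$\alpha\in\Lambda_{w}$, the vertex $\alpha$ belongs to $L^{+}$ and its
link $L_{\alpha}$ is a large subcomplex of $\widetilde{B}_{j}$.

For $\tau\in B_{j}\cup\{\emptyset\}$, write the complement of $L^{+}$ in
$\Lambda_{\tau}\times\Lambda_{w}$ as
$Z_{w}\cup\bigcup_{v\in\tau}Z_{v}$, as in the definition of a large
set. The projection of $Z_{w}$ to $\Lambda_{w}$ has at most
$|\Lambda_{\tau}|\cdot\kappa<\lambda$ elements. Take $\alpha$ outside
these finitely many projections. Then the complement of $L_{\alpha}$ in
$\Lambda_{\tau}$ is the union of the slices of the $Z_{v}$ at $\alpha$,
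and these slices are thin. This proves the claim.

\emph{Step 2.} We treat case $(a)$, using the middle term of
\eqref{formula}. For $\alpha$ as in Step 1, the restriction from
$L^{+}$ to $L_{\alpha}$ factorizes as
\[
\lim_{\sigma\in L^{+}}Y(R_{\sigma})\to
\lim_{\sigma\in L_{\alpha}*\alpha}Y(R_{\sigma})\to
\lim_{\sigma\in L_{\alpha}}Y(R_{\sigma}).
\]
Since $R_{\sigma}=R_{\sigma\cup\{\alpha\}}$, the middle limit can be
taken over the simplices that contain $\alpha$. Among these
$\{\alpha\}$ is initial. So the map from $Y(R_{q})$ to the middle term is
an equivalence.

Fix a point of $H(T_{B})$, and let $\Phi_{j}$ be the homotopy fibre of
$Y(R_{q})\to H(T_{B_{j}})$ over its image. A map from a finite complex
to $\Phi_{j+1}$ is defined at some stage of the colimit in
\eqref{formula}. By the factorization above, its composite with
$\Phi_{j+1}\to\Phi_{j}$ factors through a contractible space. Hence the
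$\Phi_{j}$ are nonempty, and the maps between them are constant on
$\pi_{0}$ and trivial on homotopy groups. It follows that
$\lim_{j}\Phi_{j}$ is contractible. This limit is the homotopy fibre of
$Y(R_{q})\to H(T_{B})$.

\emph{Step 3.} We treat case $(b)$. The map
$H(R_{q})\to H(T_{B_{j}})$ is injective, because every large subcomplex
$L$ has a vertex over $(q,0)$, and such a vertex gives a section of
$T(L)\to\Spec R_{q}$. By H4, it suffices to show that the image of
$H(T_{B_{j}*w})\to H(T_{B_{j}})$ lies in $H(R_{q})$.

Let $y\in h^{n}(T(L^{+}))$. By Step 1 and the regularity of $\lambda$,
there is a set $I\subset\Lambda_{w}$ of $\lambda$ vertices of $L^{+}$
that all have the same large link $L$. Then $L^{+}$ contains the join
$L*I$ of $L$ with the discrete set $I$. For a set $F$, let
$F^{+}=F\cup\{\infty\}$ be the one-point compactification, regarded as a
profinite affine scheme. Since $R_{\tau\cup\{\alpha\}}=R_{\tau}$, the
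union in $T(L*I)$ of the $M_{\sigma}$ with $\sigma\in L$ is
$T(L)\times I^{+}$. So each $\alpha\in I^{+}$ gives a map
\[
i_{\alpha}\colon T(L)\to T(L^{+}).
\]
The map $i_{\infty}$ is the one induced by $L\subset L^{+}$. For
$\alpha\in I$, the map $i_{\alpha}$ factors through the affine scheme
$M_{\alpha}$.

For $F\subset I$, let $I^{+}\to F^{+}$ be the map that sends
$I\setminus F$ to $\infty$. We have
\[
H(T(L)\times I^{+})=\colim_{|F|<\lambda}H(T(L)\times F^{+}).
\]
To see this, cover $T(L)$ according to colours and apply
Lemma~\ref{comparison}. Each finite intersection is a disjoint union of
fewer than $\lambda$ affine schemes, and for such a scheme the formula
follows from H3, H5 and Section~\ref{filtered}. So the restriction of
$y$ comes from some $T(L)\times F^{+}$. Choose $\alpha\in I\setminus F$.
Then $i_{\infty}^{*}y=i_{\alpha}^{*}y$.

By H5, the restriction of $y$ to $M_{\alpha}$ comes from
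$A_{\alpha}(G)$ for some $G\subset\Lambda$ with $|G|<\kappa$. Delete
from $L$ the vertices with label in $G$. The resulting subcomplex $L'$
is large. For the complex $L'*\alpha$ we have $A_{\alpha}(G)=R_{q}$.
Hence the restriction of $i_{\alpha}^{*}y$ to $T(L')$ comes from
$H(R_{q})$, as required.
\end{proof}

\begin{prop}\label{simplex}
Let $\Delta^{n}\to N\cR$ be a diagram and let $R$ be the ring at the
vertex $0$. Then $T_{\Delta^{n}}\to\Spec R$ is an $H$-equivalence.
\end{prop}

\begin{proof}
Call a downward closed subset $Q'\subset Q(\Delta^{n})$ \emph{good} if
$T_{K(Q')}\to\Spec R$ is an $H$-equivalence. If all finite intersections
of a countable family of downward closed subsets are good, then so is
their union. This follows from Lemmas~\ref{taut} and~\ref{comparison},
with $\Spec R$ covered by copies of itself.

Now $Q(\Delta^{n})$ is the poset of simplices of a countable simplicial
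complex with set of vertices $\mathbb{Z}\times\{0,\dots,n\}$. Let $Q'$
be a finite subcomplex, and let $i$ be smaller than all the first
coordinates of its vertices. Then $Q(\Delta^{n})$ contains the cone on
$Q'$ with vertex $(i,0)$. This cone is a finite union of closed
simplices with first vertex $(i,0)$, and their intersections are of the
same form. They are good by Lemma~\ref{cone}, so the cone is good.
Finally, $Q(\Delta^{n})$ is the union of an increasing sequence of such
cones.
\end{proof}

\section{The moduli functor of a stack}

\begin{thm}\label{first}
Let $X$ and $Y$ be accessible stacks. The map
\[
[X,Y]\to\Nat([-,X],[-,Y])
\]
to the natural transformations between their moduli functors on $\cT$
is bijective. In other words, the homotopy category of accessible stacks
embeds fully faithfully into the category of presheaves of sets
on $\cT$.
\end{thm}

We first show that the system $T_{C}$ can take the place of $|C|$.

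\begin{prop}\label{resolution}
For every diagram $C$ and every $\kappa$-accessible stack $Y$, the maps
\eqref{augmentation} induce an equivalence
\[
\Map(|C|,Y)\to\colim_{L}\Map(T(L),Y).
\]
\end{prop}

\begin{proof}
As functors of $C$, both sides take coproducts to products, pushouts
along monomorphisms to homotopy pullbacks, and countable increasing
unions to limits. For the right side this follows from \eqref{formula}
and \eqref{cells}. By induction on skeleta we may therefore assume that
$C$ is a simplex. That case is Proposition~\ref{simplex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Choose $\kappa$ such that $X$ and $Y$ are $\kappa$-accessible, and form
all the systems $T_{C}$ with this $\kappa$. For $\lambda\geq\kappa$ and a
$\lambda$-accessible stack $Z$, write
\[
p_{Z}\colon T_{Z}^{\lambda}\to Z
\]
for the map from the system of the diagram $C_{Z}^{\lambda}$. Write
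$[T_{Z}^{\lambda},Y]$ for the colimit of the sets $[T(L),Y]$. By
Proposition~\ref{resolution}, composition with $p_{Z}$ is a bijection
$[Z,Y]\to[T_{Z}^{\lambda},Y]$.

The terms of $T_{X}^{\kappa}$ belong to $\cT$. So a class in $[X,Y]$ is
determined by the transformation it induces.

Conversely, let $\varphi$ be a natural transformation. Applying it to
the terms of $p_{X}$ gives an element
$\varphi(p_{X})\in[T_{X}^{\lambda},Y]$. There is a unique $f\in[X,Y]$
with $fp_{X}=\varphi(p_{X})$. The class $f$ does not depend on
$\lambda$, since $\varphi$ is natural with respect to the map
$T_{X}^{\kappa}\to T_{X}^{\lambda}$ over $X$.

Let $V\in\cT$ and $x\in[V,X]$. Choose $\lambda\geq\kappa$ such that $V$
is $\lambda$-accessible. The class $x$ is represented by a map
$C_{V}^{\lambda}\to C_{X}^{\lambda}$. This induces
$g\colon T_{V}^{\lambda}\to T_{X}^{\lambda}$ with $p_{X}g=xp_{V}$ up to
homotopy. In $[T_{V}^{\lambda},Y]$ we have
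\[
\varphi(x)p_{V}=\varphi(xp_{V})=\varphi(p_{X}g)=\varphi(p_{X})g
=fp_{X}g=fxp_{V}.
\]
Composition with $p_{V}$ is injective, so $\varphi(x)=fx$.
\end{proof}

\begin{rem}
The theorem also holds over an arbitrary base scheme $S$. Take
$k=\mathbb{Z}$. A transformation between moduli functors on $S$-schemes
is the same as a transformation of the absolute moduli functors over
$[-,S]$. Since $\Map(X,S)$ is discrete, the maps $X\to Y$ over $S$ form
a union of components of $\Map(X,Y)$.
\end{rem}

\begin{cor}\label{whitehead}
Every isomorphism between the moduli functors of two accessible stacks
is induced by an equivalence. A map of accessible stacks is an
equivalence if and only if it induces an isomorphism of moduli functors.
\end{cor}

\begin{proof}
Both statements hold for any fully faithful functor.
\end{proof}

For quasi-algebraic $1$-stacks, it is shown in \cite{LO} that the
moduli functor detects nontrivial automorphisms. The general statement
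is as follows.

\begin{cor}\label{fine}
Let $X$ be an accessible stack. The functor $[-,X]$ is a Zariski sheaf
on the category of schemes if and only if $X$ is a sheaf of sets.
\end{cor}

\begin{proof}
Suppose that $X'=[-,X]$ is a sheaf. Since $\pi_{0}$ preserves filtered
colimits, $X'$ is an accessible stack, and it is its own moduli functor.
By Corollary~\ref{whitehead}, the map $X\to X'$ is an equivalence. The
converse is clear.
\end{proof}

\begin{cor}\label{operations}
Let $t$ be the Zariski, \'etale or fppf topology, let $A$ be an
accessible $t$-sheaf of abelian groups, and let $X$ be an accessible
$t$-stack. Then
\[
\Nat([-,X],H^{n}_{t}(-,A))\cong H^{n}_{t}(X,A).
\]
\end{cor}

\begin{proof}
The $t$-stack $K(A,n)$ is accessible by Lemma~\ref{accessible}. Take it
as $Y$ in Theorem~\ref{first}.
\end{proof}

With $X=BG$, this describes all the characteristic classes of torsors
under an accessible sheaf of groups $G$, which need not be affine. With
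$X=K(A',m)$, it describes all the operations
$H^{m}_{t}(-,A')\to H^{n}_{t}(-,A)$, additive or not.

We return to stacks of categories, the fibrant objects of
\cite[Theorem 29]{St}. Such a stack $\mathcal{F}$ has two associated
stacks of groupoids: the stack $\mathcal{F}_{0}$ of its objects and the
stack $\mathcal{F}_{1}$ of the arrows in its fibres. We call
$\mathcal{F}$ \emph{accessible} if both are.

\begin{cor}\label{categories}
A cartesian functor $u\colon\mathcal{F}\to\mathcal{G}$ between
accessible stacks of categories is an equivalence if and only if, over
every $V\in\cT$, it is bijective on isomorphism classes of objects and
on isomorphism classes of arrows.
\end{cor}

\begin{proof}
By Corollary~\ref{whitehead}, the condition says that
$\mathcal{F}_{i}\to\mathcal{G}_{i}$ is an equivalence for $i=0,1$. The
sets of arrows between given objects are the homotopy fibres of
$\mathcal{F}_{1}\to\mathcal{F}_{0}\times\mathcal{F}_{0}$. So the
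condition implies that $u$ is essentially surjective and fully faithful
on each fibre. The converse is clear.
\end{proof}

\section{Sheaves of spectra}

\begin{thm}\label{second}
Let $h$ be a cohomology theory on $\cT$.

{\rm(1)} There are an accessible sheaf of spectra $E$ and a map of
cohomology theories $\theta\colon h\to E^{*}$ that is an isomorphism on
every quasi-compact quasi-separated scheme in $\cT$.

{\rm(2)} The existence of such a map $\theta$ determines $E$ up to
equivalence.

{\rm(3)} If $E$ and $E'$ are accessible sheaves of spectra, every map of
cohomology theories $E^{*}\to E'^{*}$ on $\cT$ is induced by a map
$E\to E'$.
\end{thm}

The main step is to extend $h$ from schemes to all accessible
presheaves. Fix $\kappa$ such that $h$ is $\kappa$-accessible. For
diagrams $C'\subset C$ we put
\[
\widehat{h}^{n}(C,C')=h^{n}(T_{C},U_{K(C')}),
\]
where the right side is again a colimit over the large subcomplexes.

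\begin{prop}\label{extension}
The functors $\widehat{h}^{n}$ have the following properties.

{\rm(1)} Every pair $(C,C')$ has a natural long exact sequence.

{\rm(2)} Coproducts are taken to products.

{\rm(3)} If $g\colon(C,C')\to(D,D')$ exhibits $D$ as the pushout
$C\sqcup_{C'}D'$, then $g$ induces an isomorphism on $\widehat{h}^{*}$.

{\rm(4)} Weak equivalences are taken to isomorphisms.
\end{prop}

\begin{proof}
(1) This follows from H1 and Lemma~\ref{taut}(1).

(2) The functors $K$ and $T$ preserve disjoint unions. Use H3 and
distributivity.

(3) Put $U=U_{K(C')}$. Let $O\subset T_{C}$ be the union of the
$M_{(v,\alpha)}$ with $v\notin K(C')$. By H2,
\[
\widehat{h}^{*}(C,C')=h^{*}(O,O\cap U).
\]
The same holds for $(D,D')$. A vertex $v$ belongs to $K(C')$ if and only
if $gv$ belongs to $K(D')$, so $g$ respects these subsystems. By the
five lemma, it suffices to show that $g$ induces isomorphisms on
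$h^{*}(O)$ and on $h^{*}(O\cap U)$.

For a colour $\gamma$, let $O_{\gamma}\subset O$ and
$U_{\gamma}\subset U$ be the unions of those defining open subschemes
$M_{(v,\alpha)}$ for which $v$ has colour $\gamma$. The $O_{\gamma}$
cover $O$, and the $O_{\gamma}\cap U_{\gamma'}$ cover $O\cap U$. In
either cover, a finite intersection has the form $O_{\Sigma}$. Here
$\Sigma$ consists of the simplices with prescribed colours whose
vertices lie inside or outside $K(C')$ in a prescribed way, with at
least one vertex outside. By \eqref{cells}, $g$ is a bijection from
$K(C)\setminus K(C')$ to $K(D)\setminus K(D')$. So it maps $\Sigma$
bijectively to the corresponding set for $(D,D')$, and it preserves the
rings. We conclude by Lemmas~\ref{germs} and~\ref{comparison}.

(4) Consider a diagram $\Delta^{n}\to N\cR$ with ring $R$ at the vertex
$0$. Call $Z\subset\Delta^{n}$ \emph{good} if
$h^{*}(\Spec R)\to\widehat{h}^{*}(Z)$ is bijective. Faces that contain
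$0$ are good by Proposition~\ref{simplex}. By the Mayer--Vietoris
sequences that result from (1) and (3), so are nonempty unions of such
faces.

We show by induction on $n$ that $\widehat{h}^{*}$ inverts
$\Lambda^{n}_{i}\subset\Delta^{n}$ for $i<n$. The horn
$\Lambda^{n}_{0}$ is good. For $0<i<n$, let $Z$ be the union of the faces
of $\Lambda^{n}_{i}$ that contain $0$. It is good. The inclusion
$Z\subset\Lambda^{n}_{i}$ is a pushout of
$\Lambda^{n-1}_{i-1}\subset\Delta^{n-1}$, so $\Lambda^{n}_{i}$ is good by
(3) and the induction hypothesis.

By (1), (2) and (3), $\widehat{h}^{*}$ inverts pushouts of coproducts of
these horns. It inverts countable composites of such maps by H4 and
Lemma~\ref{taut}(1). Hence it inverts all left anodyne maps. In
particular, it inverts the projections $C\times\Delta^{1}\to C$, and so
it identifies maps that are homotopic over $N\cR$. The assertion now
follows from Section~\ref{diagrams}(2).
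\end{proof}

By Section~\ref{diagrams}(1), Proposition~\ref{extension} says that
$\widehat{h}$ is an additive cohomology theory, in the sense of homotopy
theory, on accessible presheaves. It is natural in $h$. As in topology,
it is equivalent to give the reduced theory $\widetilde{h}$ on pointed
presheaves, with its suspension isomorphisms
$\widetilde{h}^{n}(X)\cong\widetilde{h}^{n+1}(S^{1}\wedge X)$. We record
two facts.

(i) A map of additive cohomology theories on accessible presheaves is an
isomorphism if it is one on affine schemes. This follows by induction on
skeleta and the telescope argument of \cite{Mi}.

(ii) If $h=E^{*}$ for a $\kappa$-accessible sheaf of spectra $E$, then
$E^{*}(|C|,|C'|)\to\widehat{h}^{*}(C,C')$ is an isomorphism of
cohomology theories. This follows from Proposition~\ref{resolution} and
the five lemma.

We use Brown's theorem in the following form
\cite[Theorem 1.4.1.2]{HA}. Let $\mathcal{P}$ be a presentable
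$\infty$-category that is generated under colimits by a set of compact
objects, each of which is a cogroup in the homotopy category. A
contravariant set-valued functor on the homotopy category of
$\mathcal{P}$ is representable if it takes coproducts to products and
pushouts in $\mathcal{P}$ to weak pullbacks.

\begin{proof}[Proof of Theorem~\ref{second}]
\emph{Step 1.} We compare $h$ with $\widehat{h}$. Let $(V,U)$ be a pair
and choose $\lambda$ such that $V$ and $U$ are $\lambda$-accessible. Let
$C_{U}\subset C_{V}$ be the nerves of their categories of elements over
$\cR_{\lambda}$. The map $T_{C_{V}}\to V$ sends $U_{K(C_{U})}$ into $U$,
so it induces
\[
\theta\colon h^{*}(V,U)\to\widehat{h}^{*}(C_{V},C_{U})
=\widehat{h}^{*}(V,U).
\]
This map is compatible with enlarging $\lambda$. It is natural and
commutes with $\delta$. If $V=\Spec R$ with $R\in\cR_{\lambda}$, then
$C_{V}$ has an initial vertex, whose inclusion is a weak equivalence. By
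Proposition~\ref{simplex}, $\theta$ is an isomorphism on affine schemes.

\emph{Step 2.} We represent $\widehat{h}$ by a presheaf of spectra.
Among the pointed $\kappa$-accessible presheaves, let $\mathcal{P}$ be
the full subcategory generated under colimits by the objects
$S^{1}\wedge(\Spec R)_{+}$ with $R\in\cR_{\kappa}$. These objects are
compact cogroups, and $\mathcal{P}$ contains every suspension. By Brown's
theorem, the restriction of $\widetilde{h}^{n+1}$ to $\mathcal{P}$ is
represented by an object $P_{n+1}$. Let $E_{n}=\Omega P_{n+1}$, the
loops being formed in pointed presheaves. For a pointed
$\kappa$-accessible presheaf $X$ we have
\[
[X,E_{n}]_{*}\cong[S^{1}\wedge X,P_{n+1}]_{*}
\cong\widetilde{h}^{n+1}(S^{1}\wedge X)\cong\widetilde{h}^{n}(X).
\]
By the Yoneda lemma, the suspension isomorphisms are induced by
equivalences $E_{n}\simeq\Omega E_{n+1}$. This defines a
$\kappa$-accessible presheaf of spectra $E$.

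The universal classes in $\widetilde{h}^{n}(E_{n})$ define a map of
cohomology theories $E^{*}\to\widehat{h}$ on all accessible presheaves.
It is an isomorphism on $\Spec R$ for $R\in\cR_{\kappa}$. Both sides
preserve $\kappa$-filtered colimits of rings, the right side by Step 1
and H5. So the map is an isomorphism on all affine schemes, and it is an
isomorphism by (i). We use it to regard $\theta$ as a map
$h\to E^{*}$.

\emph{Step 3.} We show that $E$ is a sheaf. Let $V$ be an affine scheme
with a finite cover by affine open subschemes $V_{i}$. Put
$C'=\bigcup_{i}C_{V_{i}}\subset C_{V}$, so that $|C'|$ is the covering
sieve. The subsystems $U_{K(C_{V_{i}})}$ cover $T_{C'}$, and the map
$T_{C'}\to V$ sends them into the $V_{i}$. The finite intersections of
the $V_{i}$ are affine. By Lemma~\ref{taut} and Step 1, the hypothesis of
Lemma~\ref{comparison} is satisfied. Hence
$h^{*}(V)\to\widehat{h}^{*}(C')$ is bijective, and therefore so is
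$E^{*}(V)\to E^{*}(|C'|)$. This is Zariski descent for $E$.

It follows that $E^{*}$ is a cohomology theory on $\cT$. The map $\theta$
is an isomorphism on affine schemes. By Mayer--Vietoris induction on the
size of an affine cover, it is an isomorphism on quasi-compact separated
schemes, and then on quasi-compact quasi-separated schemes. This
proves (1).

\emph{Step 4.} Let $E$ and $E'$ be accessible sheaves of spectra. By the
Yoneda lemma, a map between their cohomology theories on accessible
presheaves is given by pointed maps $f_{n}\colon E_{n}\to E'_{n}$ with
$f_{n}\simeq\Omega f_{n+1}$. A choice of these homotopies is a map
$E\to E'$.

To prove (3), let $\varphi\colon E^{*}\to E'^{*}$ be a map of
cohomology theories on $\cT$, and choose $\kappa$ such that $E$ and $E'$
are $\kappa$-accessible. By (ii), $\widehat{\varphi}$ is a map between
their cohomology theories on accessible presheaves. It agrees with
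$\varphi$ on $\cT$, because $\varphi$ commutes with pullback along
$T_{C_{V}}\to V$. So $\varphi$ is induced by a map $E\to E'$.

To prove (2), let $h\to E^{*}$ and $h\to E'^{*}$ be two maps as in (1).
Choose $\kappa$ such that $h$, $E$ and $E'$ are $\kappa$-accessible. By
(ii) we obtain maps $E^{*}\leftarrow\widehat{h}\to E'^{*}$ of cohomology
theories on accessible presheaves. They are isomorphisms by Step 1
and (i). The resulting isomorphism $E^{*}\cong E'^{*}$ is induced by a
map $E\to E'$, and this map is an equivalence.
\end{proof}

\section{Appendix 1: The hypotheses of Theorem~\ref{first}}

\begin{ex}
Accessibility cannot be omitted. For a scheme $V$, let $A(V)$ be the
group of all functions from the underlying set of $V$ to
$\mathbb{Z}/2$. This is a Zariski sheaf, and its restriction to each
scheme is flasque. So every Zariski $A$-torsor is trivial. If
$k\neq0$, the stack $BA$ is not terminal, but it has the same moduli
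functor as the terminal stack.
\end{ex}

The next example is adapted from the proof by K. Arlin and
J. D. Christensen that no set of spaces detects isomorphisms in the
homotopy category \cite[Theorem 2.1]{AC}.

\begin{ex}
One cannot replace $\cT$ by a set of schemes, or by the quasi-compact
quasi-separated schemes. Suppose that $k\neq0$. For an ordinal
$0<\alpha<\lambda$, let $G_{\alpha}$ be the group of permutations of
$\alpha$. Let $G=\bigcup_{\alpha}G_{\alpha}$, let $G'\subset G$ be the
stabilizer of $0$, and put $G'_{\alpha}=G'\cap G_{\alpha}$. The map of
\'etale classifying stacks $BG'\to BG$ is not an equivalence.

Let $V$ be covered by fewer than $\lambda$ affine open subschemes, and
suppose that their pairwise intersections are also covered by fewer than
$\lambda$ affine open subschemes. A torsor on $V$ under a constant
group, or an isomorphism between two such torsors, is described by fewer
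than $\lambda$ elements of the group. Hence
\[
[V,BG]=\colim_{\alpha}[V,BG_{\alpha}],\qquad
[V,BG']=\colim_{\alpha}[V,BG'_{\alpha}].
\]
Conjugation by the transposition of $0$ and $\alpha$ maps $G_{\alpha}$
into $G'_{\alpha+1}$, and on $G'_{\alpha}$ it is the inclusion. Inner
automorphisms act trivially on isomorphism classes of torsors. It
follows that $[V,BG']\to[V,BG]$ is bijective.
\end{ex}

\section{Appendix 2: Derived and spectral stacks}

Let $\cR$ now be the $\infty$-category of animated $k$-algebras or of
connective $E_{\infty}$-algebras over $k$, and let `scheme' mean derived
or spectral scheme accordingly.

\begin{thm}
Theorem~\ref{first} and Proposition~\ref{resolution} hold for accessible
derived stacks and for accessible spectral stacks.
\end{thm}

\begin{proof}
The $\infty$-category $\cR$ is compactly generated, so Section 2 applies
to it, with the Zariski topology in Lemma~\ref{accessible}. The functor
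$\tau\mapsto R_{\tau}$ of Section~\ref{complex} was defined by a map of
simplicial sets, so it is still defined.

It remains to interpret Section~\ref{labelled}. For finite $F$, the
families of simplices that index $A(F)$ and $A_{\sigma}(F)$ are objects
of the ordinary category obtained from the poset $L\cup\{\emptyset\}$ by
freely adjoining products. The transition maps, the projections and the
maps induced by $L\to L'$ are defined in these ordinary categories, and
the identities between them hold there. The functor $R$ extends uniquely
to a functor that preserves products, and this makes the construction
coherent. For infinite $F$ we take left Kan extensions. Each
$A_{\sigma}(\Lambda)$ is a direct factor of $A(\Lambda)$, so
$M_{\sigma}$ is an open and closed subscheme of $\Spec A(\Lambda)$.
Properties (1)--(4) of Section~\ref{labelled} follow as before.

The arguments of Section 4 for case $(a)$, and the proofs of
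Proposition~\ref{resolution} and Theorem~\ref{first}, use nothing else
about rings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao}
K. Aoki, {\it On cohomology of locally profinite sets},
arXiv:2411.05995.

\bibitem{AC}
K. Arlin, J. D. Christensen, {\it Detecting isomorphisms in the homotopy
category}, arXiv:1910.04141.

\bibitem{EB}
E. H. Brown, {\it Cohomology theories}, Ann. of Math. (2) 75 (1962),
467--484.

\bibitem{Br}
K. S. Brown, {\it Abstract homotopy theory and generalized sheaf
cohomology}, Trans. Amer. Math. Soc. 186 (1973), 419--458.

\bibitem{Gi}
J. Giraud, {\it Cohomologie non ab\'elienne}, Grundlehren Math. Wiss.
179, Springer-Verlag, 1971.

\bibitem{Ho}
S. Hollander, {\it A homotopy theory for stacks}, Israel J. Math. 163
(2008), 93--124.

\bibitem{JT}
A. Joyal, M. Tierney, {\it Strong stacks and classifying spaces},
Category theory (Como, 1990), 213--236, Lecture Notes in Math. 1488,
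Springer, 1991.

\bibitem{Ku}
C. Kuratowski, {\it Sur une caract\'erisation des alephs}, Fund. Math.
38 (1951), 14--17.

\bibitem{LO}
M. Lieblich, B. Osserman, {\it Functorial reconstruction theorems for
stacks}, J. Algebra 322 (2009), 3499--3541; arXiv:0807.4562.

\bibitem{HTT}
J. Lurie, {\it Higher topos theory}, Annals of Mathematics Studies 170,
Princeton University Press, 2009.

\bibitem{HA}
J. Lurie, {\it Higher algebra}, 2017.

\bibitem{Mi}
J. Milnor, {\it On axiomatic homology theory}, Pacific J. Math. 12
(1962), 337--341.

\bibitem{Pr}
J. P. Pridham, {\it Unifying derived deformation theories}, Adv. Math.
224 (2010), 772--826.

\bibitem{Sc}
M. Schachner, {\it Computational techniques for sheaf cohomology of
locally profinite sets}, arXiv:2602.02976.

\bibitem{Se}
G. Segal, {\it Classifying spaces and spectral sequences}, Publ. Math.
IH\'ES 34 (1968), 105--112.

\bibitem{St}
A. E. Stanculescu, {\it Stacks and sheaves of categories as fibrant
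objects}, arXiv preprint, March 2014.

\bibitem{Wi}
R. Wiegand, {\it Sheaf cohomology of locally compact totally
disconnected spaces}, Proc. Amer. Math. Soc. 20 (1969), 533--538.

\end{thebibliography}

\end{document}
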